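\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\title[Gindikin's theorem and the order of Riesz distributions]
{Gindikin's theorem and the order of Riesz distributions in the Dunkl setting of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

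\begin{abstract}
We consider the Riesz distributions of type $A_{n-1}$ in Dunkl theory which depend on a vector parameter in $\C^n$ and whose Laplace transform is the Opdam--Cherednik kernel. For every multiplicity $k>0$, we prove that they are positive measures precisely on the analogue of the full Gindikin set. This extends R\"osler's theorem on the generalized Wallach set, which concerns a line in the parameter space. We further compute the exact order of these distributions for every parameter, and in particular decide when they are complex measures. Corresponding results hold for the Heckman--Opdam hypergeometric function. As an application, we obtain the order of the classical Riesz distributions $R_\mu$, $\mu\in\C$, on all irreducible symmetric cones, answering a question of Sokal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an irreducible symmetric cone of rank $n$ and Peirce constant $d$, for instance the cone of real positive definite $n\times n$-matrices, where $d=1$. For $s\in\C^n$, the Riesz distribution $R_s^\Omega$ is the tempered distribution supported in $\overline\Omega$ whose Laplace transform is the generalized power function $\Delta_s(y^{-1})$. By a theorem of Gindikin \cite{G}, see \cite[Theorem VII.3.2]{FK}, it is a positive measure if and only if
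\begin{equation}\label{classical}
s_j=u_j+\tfrac d2\cdot\#\{i<j: u_i>0\}\quad\text{with }u_1,\dots,u_n\ge0 .
\end{equation}
On the diagonal $s=(\mu,\dots,\mu)$, this condition describes the Wallach set. Sokal \cite{S} gave an elementary proof that the scalar Riesz distribution $R^\Omega_\mu$ is a complex measure only in the obvious cases, and he asked for its order as a distribution for arbitrary $\mu\in\C$.

In Dunkl theory of type $A_{n-1}$, the number $d/2$ is replaced by an arbitrary multiplicity $k>0$ and the cone by $\R_+^n$, where $\R_+=\,]0,\infty[$. Put
\[
\mu_0=k(n-1),\qquad D(x)=x_1\cdots x_n,\qquad \omega_k(x)=\prod_{i<j}|x_i-x_j|^{2k}.
\]
The scalar Riesz distributions $R_\mu$ arise by analytic continuation from the suitably normalized measures $D^{\mu-\mu_0-1}\omega_k\,dx$ on $\R_+^n$. The main theorem of R\"osler \cite{R} states that $R_\mu$ is a positive measure exactly for $\mu$ in
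\[
W_k=\{0,k,\dots,k(n-1)\}\,\cup\,]k(n-1),\infty[\,.
\]
It also gives a necessary condition for $R_\mu$ to be a complex measure, which leaves finitely many values of $\mu$ undecided. Brennecken \cite{B1,B2} studied the associated zeta distributions and the convolution of the $R_\mu$. Brennecken and R\"osler \cite{BR} showed that the Opdam--Cherednik kernel $G_a$, $a\in\C^n$, satisfies the same Laplace transform identity as $\Delta_s$, in a range of parameters where the integral converges. Recently, McSwiggen and Sahi \cite{MS} represented this kernel as a Laplace transform of a positive measure in the spectral variable; we shall be concerned with the space variable.

In this paper we study the entire family $(\RR_a)_{a\in\C^n}$ of tempered distributions with Dunkl--Laplace transform $G_a(1/z)$. The scalar distribution $R_\mu$ corresponds to $a=(\mu,\mu-k,\dots,\mu-(n-1)k)$. Our first main result (Theorem \ref{positivity}) is that $\RR_a$ is a positive measure if and only if $a$ belongs to
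\begin{equation}\label{Xi}
\Xi_k=\bigl\{a\in\R^n:\ a_j=u_j-k\cdot\#\{i<j:u_i=0\}\ \text{ with }u_1,\dots,u_n\ge0\bigr\}.
\end{equation}
With $s_j=a_j+k(j-1)$ and $k=d/2$, this is condition \eqref{classical}.

Our second main result (Theorem \ref{order}) gives the order of $\RR_a$ for every $a\in\C^n$. It is the sum of two explicit terms, one counting derivatives transversal to a face of $\overline{\R_+^n}$, the other measuring the singularity along this face. In particular, $\RR_a$ is a complex measure if and only if, for some $m\in\{0,\dots,n\}$,
\begin{equation}\label{measure}
(0,-k,\dots,-(m-1)k)\text{ is a subsequence of }a,\ \text{ and }\re a_j>-mk\text{ for all }j.
\end{equation}
The resulting formula for the order of $R_\mu$ is stated in Corollary \ref{scalar}.

Section \ref{background} collects what we need about $G_a$. In Section \ref{riesz} we construct the $\RR_a$ and derive recursions in $a$ and in the number of variables. They rest on the raising and exchange operators of Knop and Sahi \cite{KS}, which are also the tools of \cite{BR}, and they take the place of the triangular group acting on a symmetric cone. Sections \ref{gindikin} and \ref{orders} contain the main theorems. In Section \ref{symmetric} we treat the symmetrized distributions and answer Sokal's question on the order of $R_\mu^\Omega$. His further question on the non-invariant distributions $R_s^\Omega$ is not addressed here.

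\section{The Opdam--Cherednik kernel for root system $A_{n-1}$}\label{background}

Throughout, $k>0$. We write $\underline t=(t,\dots,t)$ and $t^\pm=\max(\pm t,0)$, and inequalities between vectors are understood componentwise. Let $\sigma_{ij}\in S_n$ be the transpositions, $\sigma_i=\sigma_{i,i+1}$, and put
\[
\Phi a=(a_2,\dots,a_n,a_1+1),\qquad \tau\varphi(x)=\varphi(x_n,x_1,\dots,x_{n-1}).
\]
We fix $\chi\in C^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\supp\chi\subseteq[-2,2]$.

The Dunkl operators
\[
T_j=\partial_j+k\sum_{i\ne j}\frac{1-\sigma_{ij}}{x_j-x_i}
\]
act continuously on $\mathcal S(\R^n)$, are skew-symmetric with respect to $\omega_k\,dx$, and obey the product rule if one factor is symmetric; see \cite{DX}. From
\begin{equation}\label{divdiff}
\frac{\varphi(x)-\varphi(\sigma_{ij}x)}{x_j-x_i}=\int_0^1(\partial_j\varphi-\partial_i\varphi)\bigl(tx+(1-t)\sigma_{ij}x\bigr)\,dt
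\end{equation}
we get $\|T_j\varphi\|_{C^N}\le C\|\varphi\|_{C^{N+1}}$. If $\varphi$ vanishes on an $S_n$-invariant open set, then so does $T_j\varphi$. In particular, $T_j$ preserves supports in the cubes $Q_\varrho=[-\varrho,\varrho]^n$.

The Cherednik operators are $Y_j=x_jT_j-\mu_0+k\sum_{i>j}\sigma_{ij}$. By \cite{O}, for each $a\in\C^n$ there is a unique analytic function $G_a$ on $\R_+^n$ with
\[
Y_jG_a=a_jG_a\quad(1\le j\le n),\qquad G_a(\underline1)=1 .
\]
It extends holomorphically to $\re x>0$ and is entire in $a$. In the notation of \cite{BR}, $G_a=\mathcal G(a+\underline{\mu_0/2},\,\cdot\,)$. The Heckman--Opdam hypergeometric function $F_a=\frac1{n!}\sum_\sigma G_a\circ\sigma$ is symmetric in $a$ as well as in $x$. The following identities are well known.

\begin{lemma}\label{kernel}
For $a\in\C^n$ and $t\in\C$,
\begin{enumerate}
\item[\rm(1)] $G_{a+\underline t}=D^tG_a$ and $T_1(x_1G_a)=(a_1+\mu_0+1)G_a$;
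\item[\rm(2)] $x_1G_a(x)=G_{\Phi a}(x_2,\dots,x_n,x_1)$;
\item[\rm(3)] $(a_{i+1}-a_i+k)\,G_{\sigma_ia}=\bigl((a_{i+1}-a_i)\sigma_i+k\bigr)G_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y_jD^t=D^t(Y_j+t)$ and $T_1x_1=Y_1+\mu_0+1$. The operator $\Psi=x_n\tau$ satisfies $Y_j\Psi=\Psi Y_{j+1}$ for $j<n$ and $Y_n\Psi=\Psi(Y_1+1)$. Finally $Y_i\sigma_i=\sigma_iY_{i+1}+k$, and $\sigma_i$ commutes with $Y_j$ for $j\ne i,i+1$. All assertions now follow from the uniqueness of $G_a$.
\end{proof}

On $\R_+^n$ we consider the densities
\[
g_a=G_a\,D^{-\mu_0-1}\omega_k,\qquad f_a=F_a\,D^{-\mu_0-1}\omega_k .
\]
If $\alpha_1\le\dots\le\alpha_n$ are the real parts of the $a_j$ in increasing order, we put
\[
\gamma_j(a)=\alpha_j+k(j-1).
\]
Let $\mathcal C=\{0<x_1<\dots<x_n\}$. By Schapira \cite[Lemma 3.1, Proposition 3.1, Theorem 3.1]{Sch}, $G_a>0$ for real $a$, and for $a\in\C^n$, $x\in\mathcal C$ and $\sigma\in S_n$,
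\[
|G_a(\sigma x)|\le C\bigl(1+\log\tfrac{x_n}{x_1}\bigr)^{n(n-1)/2}\prod_j x_j^{\alpha_j+k(n-j)}
\]
with $C=C(n,k)$. Since $\omega_k(x)\le\prod_jx_j^{2k(j-1)}$ on $\mathcal C$, this gives
\begin{equation}\label{upper}
|g_a(\sigma x)|\le C\bigl(1+\log\tfrac{x_n}{x_1}\bigr)^{n(n-1)/2}\prod_j x_j^{\gamma_j(a)-1}.
\end{equation}

We need a converse, valid for all complex $a$. For $1\le r\le n$, $0<s\le1$ and $\psi\in C_c^\infty(\mathcal C)$ put $\psi_{r,s}(x)=\psi(x_1/s,\dots,x_r/s,x_{r+1},\dots,x_n)$.

\begin{lemma}\label{asymptotics}
Let $a\in\C^n$.
\begin{enumerate}
\item[\rm(1)] If $F_a\ge0$ on $\R_+^n$, then $a$ is real.
\item[\rm(2)] For each $1\le r\le n$ there exists $\psi\in C_c^\infty(\mathcal C)$ with
\[
\int_0^1 s^{-\gamma_1(a)-\dots-\gamma_r(a)}\Bigl|\int\psi_{r,s}f_a\,dx\Bigr|\,\frac{ds}s=\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Harish-Chandra expansion, passing to singular parameters in the manner of \cite{Sch,NPP}. Let $\beta=(0,k,\dots,(n-1)k)$ and $y_i=x_i/x_{i+1}$. If $a_i-a_j\notin\mathbb Z$ for all $i\neq j$, then according to \cite[Part I, Chapter 4]{HS} we have on $\mathcal C$
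\[
D(x)f_a(x)=\sum_{w\in S_n}\mathbf c(wa)\,x^{wa+\beta}H(wa,y),\qquad
\mathbf c(a)=C_0\prod_{i<j}\frac{\Gamma(a_j-a_i)}{\Gamma(a_j-a_i+k)} .
\]
Here $C_0>0$, and $H$ is holomorphic on $\C^n\times\{|y_i|<1\}$ apart from simple poles along hyperplanes $a_i-a_j\in\mathbb Z$, with $H(a,0)=1$. The factor $\prod_{i<j}(1-x_i/x_j)^{2k}$ has been absorbed in $H$.

Now let $a$ be arbitrary. We may assume $\re a_1\le\dots\le\re a_n$. Apply the expansion to $a+\zeta v$, where $v=(1,2,\dots,n)$, and take the constant term of the Laurent series at $\zeta=0$. This writes $Df_a$ as a finite sum of terms $x^{wa+\beta}(\log x)^\kappa H_{w,\kappa}(y)$ with $H_{w,\kappa}$ holomorphic in the unit polydisc. Expanding these functions,
\begin{equation}\label{series}
D(x)f_a(x)=\sum_\xi P_\xi(\log x)\,x^{\xi+\beta},\qquad \xi\in S_na+\sum_i\N_0(e_i-e_{i+1}),
\end{equation}
with polynomials $P_\xi$ of bounded degree. For each $r$, all these $\xi$ satisfy
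\begin{equation}\label{partial}
\re(\xi_1+\dots+\xi_r)\ge\re(a_1+\dots+a_r).
\end{equation}
Moreover, exponents with $\re\xi=\re a$ arise only from the values $H_{w,\kappa}(0)$, and they lie in $S_na$. Hence $P_a(t)$ is the constant term of
\[
\sum_{wa=a}\mathbf c(a+\zeta wv)\,e^{\zeta\langle wv,t\rangle}.
\]
Let $\pi(t)=\prod_{i<j,\,a_i=a_j}(t_j-t_i)$. As $\re(a_j-a_i)\ge0$ for $i<j$, the product $\pi(\zeta wv)\,\mathbf c(a+\zeta wv)$ tends, for $\zeta\to0$, to a finite non-zero limit independent of $w$. Thus $\pi(\partial)P_a$ is a non-zero constant, and $P_a\ne0$.

(1) Let $u_1>\dots>u_n$. By \eqref{partial} and summation by parts, as $t\to+\infty$,
\begin{equation}\label{ray}
e^{t\langle\re a+\beta,u\rangle}(Df_a)(e^{-tu})=\sum_{\re\xi=\re a}P_\xi(-tu)\,e^{-it\langle\im\xi,u\rangle}+o(1).
\end{equation}
For generic $u$, the frequencies in this finite sum are distinct and $P_a(-tu)\not\equiv0$. If $a$ is not real, the frequencies are also non-zero for generic $u$. After division by the highest occurring power of $t$, the right side is then a non-zero trigonometric polynomial of mean zero, up to $o(1)$. By almost periodicity, it cannot be non-negative for all large $t$.

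(2) Let $h$ be the subseries of \eqref{series} over those $\xi$ with $\xi_1+\dots+\xi_r=a_1+\dots+a_r$. It contains the term $\xi=a$, so the analogue of \eqref{ray} shows that $h\not\equiv0$. Choose $\psi$ with $\int\psi h\,D^{-1}dx\ne0$. We have
\[
\int\psi_{r,s}f_a\,dx=\int\psi(x)\,(Df_a)(sx_1,\dots,sx_r,x_{r+1},\dots,x_n)\,\frac{dx}{D(x)} .
\]
Inserting \eqref{series} and using \eqref{partial}, we find for some $\varepsilon>0$
\[
s^{-\gamma_1(a)-\dots-\gamma_r(a)}\int\psi_{r,s}f_a\,dx=\sum_\theta q_\theta(\log s)\,s^{i\theta}+O(s^\varepsilon).
\]
The sum runs over finitely many $\theta\in\R$, and the $q_\theta$ are polynomials. For $\theta=\im(a_1+\dots+a_r)$ we have $q_\theta(0)=\int\psi hD^{-1}dx\ne0$. A non-zero exponential polynomial with imaginary exponents is not integrable over a half-line, and (2) follows.
\end{proof}

\section{Riesz distributions with a vector parameter}\label{riesz}

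Let $\mathcal S_+'$ denote the space of tempered distributions supported in $\overline{\R_+^n}$. The Laplace transform of $U\in\mathcal S'_+$ is $\mathcal L_kU(z)=\langle U,E_k(-\,\cdot\,,z)\rangle$ for $\re z>0$, where $E_k$ is the Dunkl kernel. It is injective by \cite[Section 4]{R}. In such pairings, a cutoff function equal to $1$ near $\overline{\R_+^n}$ is understood. We put
\[
\Gamma_k(a)=\prod_{j=1}^n\frac{\Gamma(1+jk)}{\Gamma(1+k)}\,\Gamma(a_j).
\]

\begin{definition}
For $\re a>0$, the Riesz measure $\RR_a$ is given by
\[
\langle\RR_a,\varphi\rangle=\frac1{\Gamma_k(a)}\int_{\R_+^n}\varphi\,g_a\,dx .
\]
\end{definition}

By \eqref{upper}, this is a tempered measure depending holomorphically on $a$. For $a=(\mu,\mu-k,\dots,\mu-\mu_0)$ we have $G_a=D^\mu$, so that $\RR_a=R_\mu$.

\begin{theorem}\label{relations}
The map $a\mapsto\RR_a$ extends to an entire map $\C^n\to\mathcal S'_+$, and
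\begin{align}
\langle\RR_a,x_1\varphi\rangle&=a_1\langle\RR_{\Phi a},\tau\varphi\rangle,\label{A}\\
\langle\RR_a,\varphi\rangle&=-\langle\RR_{\Phi a},\tau T_1\varphi\rangle,\label{L}\\
(a_{i+1}-a_i+k)\,\RR_{\sigma_ia}&=\bigl((a_{i+1}-a_i)\sigma_i+k\bigr)\RR_a,\label{B}\\
\mathcal L_k\RR_a(z)&=G_a(1/z).\label{Lap}
\end{align}
In particular, $\langle\RR_a,e^{-\langle x,\underline1\rangle}\rangle=1$.
\end{theorem}

\begin{proof}
Let first $\re a>0$. Then \eqref{A} and \eqref{B} follow from Lemma \ref{kernel}(2),(3). By Lemma \ref{kernel}(1), the function $u=G_aD^{-\mu_0-1}$ satisfies $T_1(x_1u)=a_1u$. Hence
\[
a_1\langle\RR_a,\varphi\rangle=-\langle\RR_a,x_1T_1\varphi\rangle\qquad\text{for }\varphi\in C_c^\infty(\R_+^n).
\]
For $\varphi\in C_c^\infty(\R^n)$, apply this to $\varphi_\epsilon=(1-\chi(D/\epsilon))\varphi$, restricted to $\R_+^n$. As
\[
x_1T_1\varphi_\epsilon=(1-\chi(D/\epsilon))\,x_1T_1\varphi-(D/\epsilon)\,\chi'(D/\epsilon)\,\varphi,
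\]
dominated convergence extends the identity to $\varphi$. Together with \eqref{A}, this proves \eqref{L}. Since $\Phi^na=a+\underline1$, iteration of \eqref{L} defines the entire extension, and the identities persist. Formula \eqref{Lap} is proved in \cite{BR} for large $\re a$, and it extends analytically. The last statement is the case $z=\underline1$, as $E_k(-x,\underline1)=e^{-\langle x,\underline1\rangle}$.
\end{proof}

The number of variables of $\RR_a$, $g_a$ and $f_a$ is always the length of $a$. In zero variables, test functions are numbers, and these objects as well as the integral are the identity. The next result relates different numbers of variables.

\begin{theorem}\label{descent}
For all $a'\in\C^{n-1}$,
\begin{equation}\label{C}
\RR_{(0,a')}=\delta_0\otimes\RR_{a'+\underline k}\,.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{A}, $x_1\RR_{(0,a')}=0$. Hence $\RR_{(0,b-\underline k)}=\delta_0\otimes U_b$ with an entire family $(U_b)_{b\in\C^{n-1}}$ in $\mathcal S_+'$ satisfying $\langle U_b,e^{-\langle x,\underline1\rangle}\rangle=1$. This settles the case $n=1$.

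Let $n\ge2$. Relation \eqref{B} for $i\ge2$ shows that the family $U$ satisfies \eqref{B}. To see that it also satisfies \eqref{A}, write $b-\underline k=(t,a'')$ and test
\[
(t+k)\,\RR_{(t,0,a'')}=(t\sigma_1+k)\,\RR_{(0,t,a'')}
\]
against $x_1\cdot\sigma_1\varphi$. In view of \eqref{A}, this gives
\[
(t+k)\,t\,\langle\RR_{(0,a'',t+1)},\tau\sigma_1\varphi\rangle=t\,\langle\RR_{(0,t,a'')},x_2\varphi\rangle .
\]
By continuity we may cancel $t$. As $\tau\sigma_1\varphi(x)=\varphi(x_1,x_n,x_2,\dots,x_{n-1})$ and $t+k=b_1$, the result is \eqref{A} for $U$.

Now let $\mathcal N$ be the space of polynomials $P$ in $n-1$ variables such that
\[
\langle U_b-\RR_b,\,Pe^{-\langle x,\underline1\rangle}\rangle=0\quad\text{for all }b .
\]
It contains $1$. By \eqref{B} and continuity in $b$, it is invariant under permutations. By \eqref{A}, it is then invariant under multiplication by $x_1$. So $\mathcal N$ contains all polynomials. Thus the classical Laplace transform of $U_b-\RR_b$ vanishes to infinite order at $\underline1$, and $U_b=\RR_b$.
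\end{proof}

Formulas \eqref{A} and \eqref{C} suggest the following procedure.

\begin{definition}\label{reduction}
The \emph{reduction} of $a\in\C^n$ starts with the list $(a_1,\dots,a_n)$ and repeats the following step as long as the list is non-empty.
\begin{itemize}
\item If the first entry is non-zero, \emph{rotate} it: add $1$ to it and move it to the end.
\item If the first entry is zero, \emph{delete} it and add $k$ to all other entries.
\end{itemize}
Each entry keeps its original index, and in one \emph{round} each surviving entry is treated once. Let $J$ be the set of indices of the entries which are eventually deleted, and let $p_j$ be the number of rotations of entry $j\in J$. We put
\[
m=m(a)=|J|,\qquad p=p(a)=\sum_{j\in J}p_j,\qquad b=b(a)=(a_j+mk)_{j\notin J}\in\C^{n-m}.
\]
\end{definition}

In other words, one reads the sequence $a_1,\dots,a_n,a_1+1,\dots,a_n+1,a_1+2,\dots$ and marks successively the values $0,-k,-2k,\dots$, each as early as possible and using no index twice. The marked terms are the $a_j+p_j$ with $j\in J$. If no $a_j$ lies in $-\N_0$, then $m=p=0$ and $b=a$.

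\begin{lemma}\label{face}
Let $a\in\C^n$ and write $x'=(x_j)_{j\notin J}$. For $\psi\in C_c^\infty(\R_+^{n-m})$ and $\epsilon>0$ put
\[
\varphi_{\psi,\epsilon}(x)=\psi(x')\prod_{j\in J}x_j^{p_j}\chi(x_j/\epsilon).
\]
Then $\langle\RR_a,\varphi_{\psi,\epsilon}\rangle=C_a\int\psi\,g_b\,dx'$ with a constant $C_a\ne0$ independent of $\psi$ and $\epsilon$.
\end{lemma}

\begin{proof}
Choose an integer $q$ larger than all $p_j$ and with $\re b+\underline q>0$. Write $\psi=D^q\cdot(D^{-q}\psi)$ and follow the first $q$ rounds of the reduction. At a rotation of entry $j$, formula \eqref{A} removes one factor $x_j$ from the test function and produces a non-zero constant. At the deletion of entry $j$, all factors $x_j$ have been removed, and \eqref{C} sets $x_j=0$. We end with a non-zero multiple of
\[
\langle\RR_{b+\underline q},D^{-q}\psi\rangle=\Gamma_k(b+\underline q)^{-1}\int\psi\,g_b\,dx'.\qedhere
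\]
\end{proof}

\section{The Gindikin set}\label{gindikin}

In the first round of the reduction, entry $j$ reaches the front with the value
\[
u_j=a_j+k\cdot\#\{i<j:u_i=0\}.
\]
Thus $a$ belongs to the set $\Xi_k$ from \eqref{Xi} exactly if all these values are real and non-negative.

\begin{theorem}\label{positivity}
Let $a\in\C^n$. Then $\RR_a$ is a positive measure if and only if $a\in\Xi_k$. Moreover, if $a\in\Xi_k$ and $j$ is the first index with $a_j=0$, then
\begin{equation}\label{explicit}
\RR_a=\frac{a_{j-1}\sigma_{j-1}+k}{a_{j-1}+k}\cdots\frac{a_1\sigma_1+k}{a_1+k}\,\bigl(\delta_0\otimes\RR_{\tilde a}\bigr),\qquad\tilde a=(a_i+k)_{i\ne j}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\RR_a\ge0$. As in the Shanbhag--Casalis--Letac argument \cite{CL,S,R}, we use the positivity of moments. By Theorem \ref{relations},
\[
a_1=\langle\RR_a,x_1e^{-\langle x,\underline1\rangle}\rangle\ge0 .
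\]
If $a_1>0$, then $\RR_{\Phi a}\ge0$ by \eqref{A}. If $a_1=0$, then $\RR_{(a_2+k,\dots,a_n+k)}\ge0$ by \eqref{C}. So each step of the reduction preserves positivity, and the first entry is non-negative at every step. The first $n$ steps give $a\in\Xi_k$.

For the converse we use induction on $n$. Let $a\in\Xi_k$. If all $u_j$ are positive, then $a>0$ and $\RR_a$ has a positive density. Otherwise let $j$ be minimal with $u_j=0$, so that $a_1,\dots,a_{j-1}>0$ and $a_j=0$. Start from
\[
\RR_{(0,a_1,\dots,a_{j-1},a_{j+1},\dots,a_n)}=\delta_0\otimes\RR_{\tilde a}
\]
and move the zero to position $j$ by means of \eqref{B}. This gives \eqref{explicit}, in which each operator is a convex combination of permutations. The vector $\tilde a$ lies in the set $\Xi_k$ for $n-1$ variables, with $\tilde u=(u_1+k,\dots,u_{j-1}+k,u_{j+1},\dots,u_n)$. Hence $\RR_{\tilde a}\ge0$ and $\RR_a\ge0$.
\end{proof}

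Since $(\mu,\mu-k,\dots,\mu-\mu_0)\in\Xi_k$ if and only if $\mu\in W_k$, this contains the positivity theorem of \cite{R}.

\begin{example}\label{rank2}
Let $n=2$ and let $r_t=x_+^{t-1}/\Gamma(t)$ be the Riemann--Liouville distributions on $\R$. Then
\[
\RR_{(0,t)}=\delta_0\otimes r_{t+k},\qquad
(t+k)\,\RR_{(t,0)}=t\,r_{t+k}\otimes\delta_0+k\,\delta_0\otimes r_{t+k}.
\]
For $-k<t<0$, the first is a positive measure and the second a signed measure which is not positive. So the order of the entries of $a$ matters.
\end{example}

\section{The order of the Riesz distributions}\label{orders}

The order $\ord U$ of a distribution $U$ is the least $N\in\N_0$ such that on each compact set, $|\langle U,\varphi\rangle|\le C\|\varphi\|_{C^N}$. For a vector $b$ of any length, let $\nu(b)$ be the least $N\in\N_0$ with
\[
N+\gamma_1(b)+\dots+\gamma_r(b)>0\quad\text{for all }r\ge1 .
\]
As the $\gamma_j(b)$ increase with $j$,
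\begin{equation}\label{nu}
\nu(b)=\begin{cases}0&\text{if $b$ is empty or }\re b>0,\\[2pt]
1+\bigl\lfloor\sum_j\gamma_j(b)^-\bigr\rfloor&\text{otherwise.}\end{cases}
\end{equation}
The sets $\{\nu\le N\}$ are open. We begin with an estimate which will be sharp if no deletion occurs.

\begin{lemma}\label{generic}
Let $N\in\N_0$, $\varrho>0$, and let $K\subset\{b\in\C^n:\nu(b)\le N\}$ be compact. Then there is a constant $C$ with $|\langle\RR_b,\varphi\rangle|\le C\|\varphi\|_{C^N}$ for all $b\in K$ and all $\varphi\in C^\infty(\R^n)$ supported in $Q_\varrho$.
\end{lemma}

\begin{proof}
For $N=0$ this follows from \eqref{upper}. Let $N\ge1$. The idea is to integrate by parts only where a coordinate is smaller than the scale $\epsilon$ on which the test function varies.

\emph{Step 1.} Let $0<\epsilon\le1$. Splitting $\varphi$ with the cutoff $\chi(x_1/\epsilon)$, we obtain from \eqref{A} and \eqref{L}
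\begin{equation}\label{split}
\langle\RR_b,\varphi\rangle=\langle\RR_{\Phi b},\tau B\varphi\rangle,\qquad
B\varphi=b_1\frac{1-\chi(x_1/\epsilon)}{x_1}\,\varphi-T_1\bigl(\chi(x_1/\epsilon)\varphi\bigr).
\end{equation}
For $M\in\N_0$ and $\kappa\in\N_0^n$ put
\[
\|\varphi\|_{M,\kappa}=\max_{|\alpha|\le M}\,\sup_x\ \epsilon^{|\alpha|}\,|\partial^\alpha\varphi(x)|\prod_i(\epsilon+|x_i|)^{\kappa_i}.
\]
We claim that for $M\ge 1$ and $\kappa_1=\min_i\kappa_i$,
\begin{equation}\label{gain}
\|B\varphi\|_{M-1,\kappa+e_1}\le C\|\varphi\|_{M,\kappa},
\end{equation}
with $C$ independent of $\epsilon$ and locally uniform in $b_1$.

By scaling we may take $\epsilon=1$. Put $\phi=\chi(x_1)\varphi$. The estimate is clear for the first term of $B\varphi$ and for $\partial_1\phi$. It remains to consider $(\phi-\sigma_{1i}\phi)/(x_1-x_i)$. Where $|x_1|,|x_i|\le4$, the estimate follows from \eqref{divdiff}. At all other points of the support, one of $|x_1|,|x_i|$ is at most $2$ and the other exceeds $4$. There $|x_1-x_i|\ge\max\{2,(1+|x_1|)/3\}$, so $(x_1-x_i)^{-1}$ and its derivatives are $O((1+|x_1|)^{-1})$. Finally $\|\sigma_{1i}\phi\|_{M,\kappa}\le C\|\varphi\|_{M,\kappa}$, because $\sigma_{1i}\phi$ is supported in $|x_i|\le2$ and $\kappa_1\le\kappa_i$. This proves \eqref{gain}.

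\emph{Step 2.} We have $\|\tau\phi\|_{M,\Phi\kappa}=\|\phi\|_{M,\kappa+e_1}$, and each of the vectors $0,\Phi0,\Phi^20,\dots$ has a minimal first entry. So we can apply \eqref{split} and \eqref{gain} $nN$ times. For $\varphi$ supported in $Q_{\varrho+1}$, this yields $\langle\RR_b,\varphi\rangle=\langle\RR_{b+\underline N},\tilde\varphi\rangle$ with $\tilde\varphi$ supported in the same cube and
\[
|\tilde\varphi(x)|\le C\|\varphi\|_{nN,0}\prod_i(\epsilon+|x_i|)^{-N}.
\]
Note that $\re b+\underline N>0$ for $b\in K$. Choose $\varepsilon_0>0$ such that the numbers $\theta_j=\gamma_j(b)^-+2\varepsilon_0$ satisfy $\sum_j\theta_j\le N-\varepsilon_0$ on $K$. We use \eqref{upper} on each chamber, bound the logarithmic factor by $CD(x)^{-\varepsilon_0}$, and observe that $(t/(\epsilon+t))^N\le(t/\epsilon)^{\theta_j}$ for $t>0$. Thus
\begin{equation}\label{scale}
|\langle\RR_b,\varphi\rangle|\le C\|\varphi\|_{nN,0}\prod_j\epsilon^{-\theta_j}\!\int_0^{\varrho+1}\! t^{\gamma_j(b)+\theta_j-\varepsilon_0-1}dt\le C\epsilon^{\varepsilon_0-N}\|\varphi\|_{nN,0}.
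\end{equation}

\emph{Step 3.} Take a smooth $\eta$ supported in $Q_1$ with $\int\eta=1$ and $\int x^\alpha\eta=0$ for $1\le|\alpha|\le N$, and put $\eta_l=2^{ln}\eta(2^l\,\cdot\,)$. For $\varphi$ supported in $Q_\varrho$, we have $\varphi=\sum_{l\ge0}\varphi_l$ in $C_c^\infty(\R^n)$, where $\varphi_0=\varphi*\eta_0$ and $\varphi_l=\varphi*(\eta_l-\eta_{l-1})$. Taylor's formula gives
\[
\|\partial^\alpha\varphi_l\|_\infty\le C_\alpha2^{l(|\alpha|-N)}\|\varphi\|_{C^N}.
\]
By \eqref{scale} with $\epsilon=2^{-l}$, it follows that $|\langle\RR_b,\varphi_l\rangle|\le C2^{-l\varepsilon_0}\|\varphi\|_{C^N}$. Summation over $l$ completes the proof.
\end{proof}

To handle deletions, we let the undeleted entries vary. Fix $a\in\C^n$ with data $J,m,p,b$. For $z\in\C^{n-m}$, let $a[z]$ be the vector with entries $a_j$ at the positions $j\in J$ and with the entries of $z-\underline{mk}$ at the other positions. Thus $a[b]=a$.

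\begin{lemma}\label{family}
There is a non-zero polynomial $P$ on $\C^{n-m}$ such that
\[
P(z)\,\langle\RR_{a[z]},\varphi\rangle=\langle\RR_z,L_z\varphi\rangle .
\]
Here $L_z$ is a linear combination, with coefficients polynomial in $z$, of compositions of permutations, $p$ Dunkl operators and $m$ restrictions to a coordinate hyperplane.
\end{lemma}

\begin{proof}
Call the entries with index in $J$ fixed and the others free. If $c$ is the current list, with $c_i$ free and $c_{i+1}$ fixed, then by \eqref{B}
\[
(c_i-c_{i+1}+k)\,\RR_c=\bigl((c_i-c_{i+1})\sigma_i+k\bigr)\RR_{\sigma_ic},
\]
and the factor on the left is a non-constant affine function of $z$. In this way we bring the first fixed entry to the front. Then we apply \eqref{L} if it is non-zero and \eqref{C} if it is zero, and repeat.

In the reduction of $a$, the entries outside $J$ are never deleted and so have no influence on the others. Hence the fixed entries evolve exactly as they do there. After $p$ applications of \eqref{L} and $m$ applications of \eqref{C} they have all disappeared, and the remaining list is $z$.
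\end{proof}

For $0\le r\le n$, let $\partial_r(\R_+^n)$ be the set of points in $\overline{\R_+^n}$ with at most $r$ non-zero coordinates.

\begin{theorem}\label{order}
For every $a\in\C^n$, with the notation of Definition \ref{reduction} and \eqref{nu},
\[
\ord\RR_a=p(a)+\nu\bigl(b(a)\bigr).
\]
Moreover,
\[
\{x\in\overline{\R_+^n}:x_j=0\text{ for }j\in J\}\subseteq\supp\RR_a\subseteq\partial_{n-m}(\R_+^n).
\]
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Let $N=\nu(b)$. By Lemmas \ref{generic} and \ref{family},
\[
|P(z)|\,|\langle\RR_{a[z]},\varphi\rangle|\le C\|\varphi\|_{C^{N+p}}
\]
for $z$ near $b$ and $\varphi$ supported in $Q_\varrho$. Choose a complex line through $b$ on which $P\not\equiv0$, and in it a small circle around $b$ on which $P$ has no zeros. As $z\mapsto\langle\RR_{a[z]},\varphi\rangle$ is entire, the maximum principle gives $\ord\RR_a\le N+p$.

If $\varphi$ vanishes near $\partial_{n-m}(\R_+^n)$, then $L_z\varphi$ vanishes near $\overline{\R_+^{n-m}}$. Therefore $\langle\RR_{a[z]},\varphi\rangle=0$ whenever $P(z)\ne0$, and hence for all $z$. This proves the second inclusion.

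\emph{Lower bounds.} The first inclusion follows from Lemma \ref{face}, since $g_b\ne0$ almost everywhere. Let $M=\ord\RR_a$. Fix a symmetric $\psi$ with $\int\psi g_b=\int\psi f_b\ne0$. If $M<p$, then $\|\varphi_{\psi,\epsilon}\|_{C^M}\to0$ as $\epsilon\to0$, which contradicts Lemma \ref{face}. So $M\ge p$, and we are done if $m=n$.

Let $1\le r\le n-m$, and choose $\psi$ as in Lemma \ref{asymptotics}(2) for the parameter $b$. Let $\tilde\psi_s$ be the symmetrization of $\psi_{r,s}$ and put $\varphi_s=\varphi_{\tilde\psi_s,s}$ for $0<s\le1$. These functions are supported in a fixed compact set and satisfy $\|\varphi_s\|_{C^M}\le Cs^{p-M}$. Near this compact set we can write $\RR_a=\sum_{|\alpha|\le M}\partial^\alpha\lambda_\alpha$ with finite complex measures $\lambda_\alpha$. With $\lambda=\sum_\alpha|\lambda_\alpha|$, Lemma \ref{face} gives
\[
\Bigl|\int\psi_{r,s}f_b\Bigr|=\Bigl|\int\tilde\psi_s\,g_b\Bigr|\le Cs^{p-M}\lambda(\supp\varphi_s).
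\]
On $\supp\varphi_s$, the smallest coordinate of $x'$ lies in an interval $[s/C,Cs]$. By Fubini's theorem, $\int_0^1\lambda(\supp\varphi_s)\,ds/s<\infty$, and therefore
\[
\int_0^1s^{M-p}\Bigl|\int\psi_{r,s}f_b\Bigr|\,\frac{ds}s<\infty .
\]
By the choice of $\psi$, this forces $M-p+\gamma_1(b)+\dots+\gamma_r(b)>0$. As $r$ was arbitrary, $M-p\ge\nu(b)$.
\end{proof}

\begin{corollary}\label{complex}
$\RR_a$ is a complex Radon measure if and only if $a$ satisfies \eqref{measure} for some $m\in\{0,\dots,n\}$.
\end{corollary}

\begin{proof}
The order is zero if and only if $p(a)=0$ and $\re b(a)>0$. In this case all deletions occur in the first round, and \eqref{measure} holds with $m=m(a)$. Conversely, \eqref{measure} implies that the first round has at least $m$ deletions. After the $m$-th deletion all entries have positive real part, so there are no further ones. Thus $p(a)=0$ and $\re b(a)>0$.
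\end{proof}

For instance, $\RR_{(0,-k)}$ is the Dirac measure at the origin, whereas $\RR_{(-k,0)}$ has order one. We now specialize to the scalar case.

\begin{corollary}\label{scalar}
Let $\mu\in\C$.
\begin{enumerate}
\item[\rm(1)] Suppose that $\mu\notin\{0,k,\dots,k(n-1)\}-\N_0$. Then $\supp R_\mu=\overline{\R_+^n}$. The order of $R_\mu$ is $0$ if $\re\mu>\mu_0$, and otherwise
\[
\ord R_\mu=1+\Bigl\lfloor\sum_{j=1}^n\bigl(k(n+1-2j)-\re\mu\bigr)^+\Bigr\rfloor .
\]
\item[\rm(2)] Suppose that $\mu=kr-l$ with $r\in\{0,\dots,n-1\}$ and $l\in\N_0$, where $l$ is chosen minimal. Then $\supp R_\mu=\partial_r(\R_+^n)$. The order of $R_\mu$ is $l(n-r)$ if $r=0$ or $l<k(n-r+1)$, and otherwise
\[
\ord R_\mu=l(n-r)+1+\Bigl\lfloor\sum_{j=1}^r\bigl(l-k(n-r-1+2j)\bigr)^+\Bigr\rfloor .
\]
\end{enumerate}
In particular, $R_\mu$ is a complex measure if and only if $\re\mu>\mu_0$ or $\mu\in\{0,k,\dots,k(n-1)\}$.
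\end{corollary}

\begin{proof}
Let $a_j=\mu-k(j-1)$. In case (1) there is no deletion, and $\gamma_j(a)=\re\mu-k(n+1-2j)$. In case (2), the first $l$ rounds contain no deletion. The next round deletes the entries $r+1,\dots,n$, and afterwards all entries are positive. Thus $p=l(n-r)$ and $b_j=kn-l-k(j-1)$ for $j\le r$, which gives $\gamma_j(b)=k(n-r-1+2j)-l$. Now apply Theorem \ref{order}, noting that $R_\mu$ is $S_n$-invariant.
\end{proof}

\begin{remark}
For general $a$, Theorem \ref{order} determines the union of the $S_n$-translates of $\supp\RR_a$, but not the support itself. Example \ref{rank2} shows that each of the two inclusions can be strict.
\end{remark}

\section{Symmetric Riesz distributions and symmetric cones}\label{symmetric}

The distribution $\RR_a^{\rm sym}=\frac1{n!}\sum_\sigma\sigma\RR_a$ has the Laplace transform $F_a(1/z)$. It does not change if the entries of $a$ are permuted, so the ordering assumed in the next theorem is no restriction.

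\begin{theorem}\label{sym}
Let $\re a_1\ge\dots\ge\re a_n$. Then
\[
\ord\RR_a^{\rm sym}=p(a)+\nu(b(a)),\qquad \supp\RR_a^{\rm sym}=\partial_{n-m(a)}(\R_+^n),
\]
and $\RR_a^{\rm sym}$ is a positive measure if and only if $a\in\Xi_k$.
\end{theorem}

\begin{proof}
We first show that Lemma \ref{face} holds for $\RR_a^{\rm sym}$ and symmetric $\psi$. For symmetric test functions $\varphi$, the value $\langle\RR_a,\varphi\rangle$ is symmetric in $a$. Hence \eqref{A} and \eqref{C} give, for such $\varphi$,
\begin{align*}
\langle\RR_a,D\varphi\rangle&=a_1\cdots a_n\,\langle\RR_{a+\underline1},\varphi\rangle,\\
\langle\RR_a,\varphi\rangle&=\langle\RR_{(a_i+k)_{i\ne j}},\varphi(0,\cdot\,)\rangle\qquad\text{if }a_j=0 .
\end{align*}
Let $l=(l_1\le\dots\le l_m)$ list the numbers $p_j$ in the order of deletion, and let $M_l$ be the monomial symmetric polynomial in $m$ variables with these exponents. The symmetrization of $\varphi_{\psi,\epsilon}$ is a positive multiple of
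\[
\varphi^l_\psi(x)=\sum_{|I|=m}M_l(x_I)\,\psi(x_{I^c})\prod_{i\in I}\chi(x_i/\epsilon).
\]
We prove by induction on $m$ that $\langle\RR_a,\varphi_\psi^l\rangle$ is a non-zero multiple of $\int\psi f_b$. For $m=0$ this is Lemma \ref{face}.

Let $m\ge1$, and let $j$ be the first deleted index. No entry of $a+\underline t$ vanishes for $t=0,\dots,l_1-1$, and $a_j+l_1=0$. We divide $\varphi^l_\psi$ by $D^{l_1}$ and then put $x_1=0$. The two formulas above show that $\langle\RR_a,\varphi^l_\psi\rangle$ is a non-zero multiple of $\langle\RR_{a'},\varphi^{l'}_{\psi'}\rangle$, where
\[
a'=(a_i+l_1+k)_{i\ne j},\qquad l'=(l_2-l_1,\dots,l_m-l_1),\qquad\psi'=D^{-l_1}\psi .
\]
The vector $a'$ is again ordered, and its entries with $i<j$ have positive real part. Its reduction therefore starts by rotating these entries, and from then on agrees with the reduction of $a$ after the first deletion. So its rotation numbers are $l'$, and $b(a')=b+\underline{l_1}$. As $\psi'f_{b+\underline{l_1}}=\psi f_b$, the induction is complete.

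The lower bound for the order in Theorem \ref{order} used only symmetric $\psi$, so it applies to $\RR_a^{\rm sym}$. The upper bound is inherited from $\RR_a$. The statement on the support follows in the same way, using the symmetry of $\RR_a^{\rm sym}$.

If $a\in\Xi_k$, then $\RR_a^{\rm sym}\ge0$ by Theorem \ref{positivity}. Conversely, let $\RR_a^{\rm sym}\ge0$. Then its order is zero, so $p=0$ and $\re b>0$. Testing with $\varphi_{\psi,\epsilon}$ for symmetric $\psi\ge0$ shows that a non-zero multiple of $F_b$ is non-negative. As $F_b(\underline1)=1$, we get $F_b\ge0$, and $b$ is real by Lemma \ref{asymptotics}(1). Thus $a$ is real and decreasing and satisfies \eqref{measure}. Each entry in front of the deleted entry $-ik$ is at least $-ik$, and all entries exceed $-mk$. Hence all $u_j$ are non-negative, and $a\in\Xi_k$.
\end{proof}

We finally return to symmetric cones. Let $V$ be a simple Euclidean Jordan algebra of rank $n\ge2$ with Peirce constant $d$ and cone $\Omega$, and let $k=d/2$. The Riesz distributions $R^\Omega_\mu$ are the analytic continuation of the measures $\Gamma_\Omega(\mu)^{-1}(\det x)^{\mu-\mu_0-1}dx$ on $\Omega$, see \cite[Chapter VII]{FK}.

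\begin{corollary}\label{cones}
For every $\mu\in\C$, the order of $R^\Omega_\mu$ on $V$ is given by the formulas of Corollary \ref{scalar} with $k=d/2$.
\end{corollary}

\begin{proof}
Let $K$ be the identity component of the automorphism group of $V$. Fix a Jordan frame $c_1,\dots,c_n$ and identify its span $\mathfrak a$ with $\R^n$. By Glaeser's theorem \cite{Gl}, a smooth symmetric function is a smooth function of the power sums. So the restriction $F\mapsto f=F|_{\mathfrak a}$ is a bijection from the $K$-invariant test functions on $V$ onto the symmetric test functions on $\R^n$.

For $\re\mu>\mu_0$, the integration formula \cite[Theorem VI.2.3]{FK} gives
\[
\langle R_\mu^\Omega,F\rangle=\langle R_\mu,f\rangle;
\]
the normalizations agree because both sides equal $1$ for $F=e^{-\operatorname{tr}}$. The identity extends analytically to all $\mu$. By averaging, the orders of $R_\mu^\Omega$ and $R_\mu$ can be tested on invariant functions. It therefore suffices to prove $\|F\|_{C^N}\le C\|f\|_{C^N}$, the reverse estimate being trivial. For real symmetric matrices, compare \cite{Sy}.

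The map $\Psi_l=\nabla^lF:V\to V_\C^{\otimes l}$ is $K$-equivariant, so $\sup_V|\Psi_l|=\sup_{\mathfrak a}|\Psi_l|$. Let $h$ belong to the Peirce space $V_{ij}$ with $i\ne j$, and let $L$ denote Jordan multiplication. The derivation $X=4[L(h),L(c_i)]$ satisfies $X\xi=(\xi_i-\xi_j)h$ for $\xi\in\mathfrak a$. Equivariance gives
\[
(\xi_i-\xi_j)\,\partial_h\Psi_l(\xi)=X\cdot\Psi_l(\xi)\qquad(\xi\in\mathfrak a).
\]
Division of a smooth function by a linear form which divides it costs one derivative. Since $V=\mathfrak a\oplus\bigoplus_{i<j}V_{ij}$, we obtain $\|\Psi_{l+1}|_{\mathfrak a}\|_{C^{q}}\le C\|\Psi_l|_{\mathfrak a}\|_{C^{q+1}}$ for all $q$. Induction on $l$ yields $\sup_V|\nabla^lF|\le C\|f\|_{C^l}$, as required.
\end{proof}

\end{document}
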